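\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cAb}{\overline{\mathcal A}_+}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\ff}{\varphi}
\newcommand{\ee}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\arsinh}{arsinh}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[The quadratic matrix equation: optimal iteration]{The quadratic matrix equation with positivity constraints: solvability, optimal iteration, and the real axis}
\author{Claude}
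\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\eta$ be an analytic map on a $C^*$-algebra which preserves positivity of the real part. We show, without any boundedness assumption, that $VW+\eta(W)W=I$ has a solution with positive real part for every $V$ with positive real part as soon as it has one for a single such $V$. For a class of maps containing all positive linear ones we find the exact worst-case error of the $n$-th fixed point iterate. No deterministic method based on evaluations of $\eta$ improves this dimension-free bound by more than one step and a factor $2$. For flat $\eta$, on the other hand, averaging improves the time scale of convergence at distance $y$ from the real axis from $y^{-1}$ to $y^{-2/3}$, which is sharp, and computes the Cauchy transform at every point of the axis itself.
\end{abstract}

\maketitle

\section{Introduction}

This paper answers three questions about the equation
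\begin{equation}\label{eq:main}
VW+\eta(W)W=I,
\end{equation}
in which $V$ and the unknown $W$ have positive real part. For which analytic maps $\eta$ can it be solved? How fast can the solution be found by iteration? And what happens when $\Re V$ degenerates?

The questions come from free probability and random matrices. Let $s$ be an operator-valued semicircular element with mean $a$ and covariance $\eta$; such elements describe large band and block random matrices. Its operator-valued Cauchy transform at $z$ is $-iW$, where $W$ solves \eqref{eq:main} with $V=-i(z-a)$. The distribution of $s$ in a state $\ff$ is recovered from $\frac1\pi\ff(\Re W)$ as $y=\Im z$ tends to $0$. Since $\Re V=yI$, the equation has to be solved where it is closest to being degenerate.

Helton, Rashidi Far and Speicher \cite[Theorem 2.1]{HRS} proved that if $\eta$ is bounded on bounded sets, then \eqref{eq:main} has exactly one solution with positive real part, and that the iterates of $W\mapsto[V+\eta(W)]^{-1}$ converge to it. They observed that the convergence becomes very slow for small $y$, and that in their experiments it was much faster if each iterate was averaged with its predecessor. They left the justification of this procedure open; see also the remarks after Theorem 6.8 in \cite{Spe}.

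We replace the boundedness assumption by a necessary and sufficient condition, and we prove that the error then decays like $e^{-cny}$. For positive linear maps, and for many nonlinear ones, we compute the best possible error bound for each $n$. We then show what averaging gains, both near the real axis and on it.

\section{Main Theorems}

\subsection{Setting and statements}
Let $\cA$ be a unital $C^*$-algebra. We identify scalars with multiples of $I$, write $\Re W=\frac12(W+W^*)$, and put
$$\cA_+:=\{W\mid \Re W\ge\ee\text{ for some }\ee>0\},\qquad \cAb:=\{W\mid\Re W\ge0\}.$$
Throughout, $\eta:\cA_+\to\cAb$ is analytic. The plain and the averaged iteration are given by
$$\cF_V(W):=[V+\eta(W)]^{-1},\qquad \cG_V(W):=\tfrac12W+\tfrac12\cF_V(W).$$
Let $d$ be the Carath\'eodory distance of $\cA_+$, normalized so that $d(s,t)=|\log(s/t)|$ for numbers $s,t>0$, and let $\kappa:=\tanh(d/4)$.

\begin{thm}\label{thm:solve}
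Equation \eqref{eq:main} has a solution in $\cA_+$ for every $V\in\cA_+$ if and only if
\begin{equation}\label{eq:one}
U^{-1}-\eta(U)\in\cA_+\quad\text{for at least one }U\in\cA_+.
\end{equation}
In this case the solution $W(V)$ is unique, it depends analytically on $V$, and
$$d(W(V),W(V'))\le d(V,V').$$
Moreover, for each $W_0\in\cA_+$ and $b>0$ there are $C,c>0$ such that
\begin{equation}\label{eq:genrate}
\|\cF_V^n(W_0)-W(V)\|\le \frac Cy\,e^{-cny}\qquad(n\ge1)
\end{equation}
whenever $\|V\|\le b$, $\Re V\ge y$ and $0<y\le1$.
\end{thm}

If $\eta$ is bounded on bounded sets, then \eqref{eq:one} holds with $U$ a small positive number. The unbounded map $\eta(W)=\lambda W^{-1}$, $\lambda>0$, satisfies it exactly when $\lambda<1$.

We can make \eqref{eq:genrate} exact, with no dependence on $W_0$ or $\|V\|$, if for some $\sigma>0$
\begin{equation}\label{eq:var}
\Re\eta(tI)\le\sigma^2t\qquad\text{for all }t>0.
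\end{equation}
This condition implies \eqref{eq:one}. It holds for every positive linear map with $\|\eta\|\le\sigma^2$; complete positivity is not needed. It also holds for the nonlinear maps $\eta(W)=\Psi[(W^{-1}+iX)^{-1}]$, where $X=X^*$ lies in a larger $C^*$-algebra and $\Psi$ is a positive linear map into $\cA$ of norm at most $\sigma^2$.

The answer is expressed by the scalar iteration. Given $y>0$, put
$$w_0:=0,\qquad w_{n+1}:=\frac1{y+\sigma^2w_n},\qquad
\tau_n:=\frac{|\sqrt{w_{n+1}}-\sqrt{w_n}|}{\sqrt{w_{n+1}}+\sqrt{w_n}}.$$

\begin{thm}\label{thm:exact}
Assume \eqref{eq:var}, and let $\Re V\ge y>0$ and $n\ge1$. Then, for all $W_0,W_0'\in\cA_+$,
\begin{align}
\kappa\bigl(\cF_V^{n+1}(W_0),\cF_V^{n+1}(W_0')\bigr)&\le\tau_n\,\kappa(W_0,W_0'),\label{eq:kappa}\\
\|\cF_V^{n+2}(W_0)-W(V)\|&\le\tau_n/y.\label{eq:norm}
\end{align}
If $\eta$ is linear, then also $\|\cF_V^n(V^{-1})-W(V)\|\le\tau_n/y$. The numbers $\tau_n$ satisfy
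$$\theta^{n+1}\le\tau_n\le\theta^n,\qquad \theta:=e^{-2\arsinh(y/2\sigma)}=1-\frac y\sigma+O\Bigl(\frac{y^2}{\sigma^2}\Bigr).$$
For every $n$, the constant in \eqref{eq:kappa} is best possible, and so is the one in \eqref{eq:norm} if $y\le\sigma/2$. This is already the case among positive linear maps on commutative algebras of finite dimension.
\end{thm}

In particular, by the concavity of $\tanh$, the map $\cF_V^2$ is a strict contraction of the whole of $(\cA_+,d)$.

We turn to averaging, and allow $\Re V$ to vanish. A linear map $\eta$ is called \emph{flat} if there are a state $\ff$ and a number $L\ge1$ with
\begin{equation}\label{eq:flat}
\ff(P)I\le\eta(P)\le L\ff(P)I\qquad\text{for all }P\ge0.
\end{equation}
Up to rescaling this is the flatness condition of \cite{AlEK}, but we do not require $\ff$ to be a trace or $\eta$ to be symmetric.

\begin{thm}\label{thm:avg}
Let $\eta$ be positive and linear, and let $W_0\in\cA_+$ and $V\in\cAb$. In (1) and (2) assume \eqref{eq:flat}, and put $W_n:=\cG_V^n(W_0)$.
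\begin{enumerate}
\item Let $\Re V\ge y$ with $0\le y\le1$, let $W\in\cA_+$ solve \eqref{eq:main}, and put $\rho:=\ff(\Re W)$. Then
$$\|W_n-W\|\le\frac{C}{(y+\rho)^2}\exp\Bigl(-\frac{n}{80L^3}\cdot\frac{y+\rho^3}{y+\rho}\Bigr),$$
where $C$ depends only on $L$, $\|W_0\|$ and $\ff(\Re W_0)$. For $y>0$ the right side is at most $Cy^{-2}\exp(-ny^{2/3}/(160L^3))$, and the exponent $2/3$ is optimal.
\item The limits $\lim_n\ff(W_n)$ and $\lim_{y\downarrow0}\ff(W(V+y))$ exist and agree. If $W(V+y)$ stays bounded as $y\downarrow0$, then $W_n$ and $W(V+y)$ have a common limit in norm. The boundedness is automatic if $\dim\cA<\infty$ and $\ff$ is faithful.
\item Let $\dim\cA<\infty$, with no flatness assumed. There is a finite set $\Sigma\subset i\RR$, independent of $W_0$, such that $z\mapsto W(V+z)$ extends continuously to $\{\Re z\ge0\}\setminus\Sigma$. On each compact subset of this set, $\cG_{V+z}^n(W_0)$ converges to $W(V+z)$ at a uniform geometric rate.
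\end{enumerate}
\end{thm}

Flatness cannot be dropped from (1) or (2), and $\Sigma$ need not be empty; see Section \ref{sec:examples}. In fact, without some such assumption, no way of combining iterates is substantially better than the plain iteration. By a \emph{method with $n$ evaluations} we mean any deterministic rule which chooses $f_1,\dots,f_n\in\cA$ one after the other, is told $\eta(f_j)$ after each choice, and then outputs an element of $\cA$.

\begin{thm}\label{thm:lower}
Let $\cA=L^\infty[0,1]$, let $V=y$ with $0<y\le\sigma/2$, and let $n\ge1$. Let $\eta$ range over the integral operators of norm at most $\sigma^2$ with bounded, symmetric, nonnegative kernel. For every method with $n$ evaluations, the supremum over $\eta$ of the norm distance between its output and $W(V)$ is at least $\tau_{n+1}/(2y)$.
\end{thm}

These kernels are the variance profiles of band matrices. The bound should be compared with the error $\tau_n/y$ which $\cF_V^n(V^{-1})$ achieves with $n$ evaluations. The theorem concerns dimension-free bounds; it does not restrict methods, such as Newton's, which invert linear maps built from $\eta$.

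\subsection{Related work}
For linear $\eta$, the Earle--Hamilton argument of \cite{HRS} works in a domain of diameter of order $1/y$ with a margin of order $y^3$. This gives a contraction constant $1-O(y^4)$. Explicit a priori and a posteriori bounds are worked out in \cite[Appendix B]{HMS}. In the commutative case, the hyperbolic argument of \cite[Appendix A]{AjEK} gives $1-cy^2$. For completely positive $\eta$, an error of type $e^{-cny}$ is to be expected from the Combes--Thomas estimate \cite{CT} on Fock space. What is new in that case is the exact bound and Theorem \ref{thm:lower}. Fixed point theorems for the nonlinear maps of free convolution are proved in \cite{BMS} and, for certain unbounded variables, in \cite{BV}.

Several of our tools are borrowed. The two-point expression in Lemma \ref{lem:pick} is used for noncommutative functions in \cite{Bel,BV}. The function $\tanh(d/4)$ goes back to Birkhoff \cite{Bir}; see \cite{LL} for Riccati maps on positive operators and \cite{PM} for continued fractions of convex bodies. Two of our limiting arguments are versions of the classical lemmas of Julia and Wolff. The scales $\rho^2$ and $y/\rho$, and the existence of boundary values for flat symmetric $\eta$, are familiar from the stability theory in \cite{AjEK,AlEK}. Contraction on the real axis through the misalignment of averaged terms appears for trees in \cite{KLW}, and algebraicity is used to obtain finite exceptional sets in \cite{HSX}. Theorem \ref{thm:lower} is proved by a resisting oracle in the spirit of \cite{NY}.

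\section{Contraction Estimates and Proofs}

We recall some standard consequences of the Schwarz lemma \cite{Har}. The Cayley transform $\cC(W)=(W-1)(W+1)^{-1}$ maps $\cA_+$ biholomorphically onto the open unit ball $\cB$ of $\cA$. We use it to carry $d$ and $\kappa$ over to $\cB$, where
$$d(0,Z)=\log\frac{1+\|Z\|}{1-\|Z\|}.$$
The maps $W\mapsto AWA^*+iB$, with $A$ invertible and $B=B^*$, act transitively and isometrically on $\cA_+$. The infinitesimal form of $d$ at $W$ is $X\mapsto\|(\Re W)^{-1/2}X(\Re W)^{-1/2}\|$, and any two points are joined by a curve whose length is their distance. Analytic maps between such half planes or balls increase neither $d$ nor its infinitesimal form.

If $\Re K\ge y>0$, then $W=K^{-1}$ exists, $\|W\|\le1/y$, and
\begin{equation}\label{eq:inv}
\Re W=W(\Re K)W^*=W^*(\Re K)W.
\end{equation}
Thus inversion is an isometry of $\cA_+$. It conjugates $\cF_V$ to
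$$f_V(K):=V+h(K),\qquad h(K):=\eta(K^{-1}).$$

We write $X\preceq(P,Q)$ if $\left(\begin{smallmatrix}P&X\\X^*&Q\end{smallmatrix}\right)\ge0$, and $X\preceq P$ if $X\preceq(P,P)$. For invertible $P,Q\ge0$ this means $\|P^{-1/2}XQ^{-1/2}\|\le1$. Such relations can be added, and they imply $X^*X\le\|P\|Q$. Finally, put $\delta:=2\sinh(d/2)$.

\begin{lem}\label{lem:pick}
Let $U,W\in\cA_+$, and let $g:\cA_+\to\cAb$ be analytic.
\begin{enumerate}
\item $\delta(U,W)=\|(\Re U)^{-1/2}(W-U)(\Re W)^{-1/2}\|$.
\item If $\delta(U,W)\le r$, then $g(W)-g(U)\preceq(r\Re g(U),r\Re g(W))$. If $X\preceq\Re W$, then $Dg(W)X\preceq\Re g(W)$.
\item $\Re W\le e^{d(U,W)}\Re U$ and $\|W-U\|\le(e^{d(U,W)}-1)\|\Re U\|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Both sides are invariant under the affine maps above, so let $U=I$. For $Z=\cC(W)$ we have $1-Z^*Z=4(W^*+1)^{-1}(\Re W)(W+1)^{-1}$. Hence
$$(W-1)(\Re W)^{-1}(W-1)^*=4Z(1-Z^*Z)^{-1}Z^*,$$
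and the right side has norm $4\|Z\|^2/(1-\|Z\|^2)=\delta(I,W)^2$.

(2) Apply (1), respectively the infinitesimal metric, to the self-map $g+\ee$ of $\cA_+$, and let $\ee\to0$.

(3) The first inequality holds in the scalar half plane, and states do not increase $d$. The second follows from the first and (1).
\end{proof}

It follows that $d$ is complete. It also follows that a set is $d$-bounded exactly when it is bounded in norm and its real parts have a common positive lower bound.

\begin{proof}[Proof of Theorem \ref{thm:solve}]
Condition \eqref{eq:one} says that $f_{V'}$ has a fixed point $K'\in\cA_+$ for some $V'\in\cA_+$, so it is necessary. Assume that it holds. Let $V\in\cA_+$ and $r=\delta(V',V)$. If $\delta(K',K)\le r$, then Lemma \ref{lem:pick} gives
$$f_V(K)-K'=(V-V')+(h(K)-h(K'))\preceq(r\Re K',r\Re f_V(K)).$$
So $f_V$ preserves the closed $d$-ball of radius $d(V,V')$ about $K'$. Consequently any orbit $K_n=f_V^n(K_0)$ stays within distance $d(V,V')+d(K_0,K')$ of $K'$.

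Take two orbits $K_n$ and $\tilde K_n$, and a bound $M$ for their real parts. If $\Re V\ge y$, then $\Re h(K_n)\le(1-y/M)\Re K_{n+1}$, and likewise for $\tilde K_n$. By Lemma \ref{lem:pick},
$$\delta(K_{n+1},\tilde K_{n+1})\le(1-y/M)\,\delta(K_n,\tilde K_n).$$
Since $d\le\delta$, the choice $\tilde K_n=K_{n+1}$ shows that every orbit converges geometrically to a fixed point. The same inequality shows that the fixed point is unique. It lies in the invariant ball, and now $V'$ may be any element of $\cA_+$; this proves $d(W(V),W(V'))\le d(V,V')$. For fixed $K_0$ all estimates are uniform for $V$ in a $d$-bounded set. In particular $W(\cdot)$ is a locally uniform limit of analytic maps, and so is analytic.

To prove \eqref{eq:genrate}, put $z=(1-\zeta)/(1+\zeta)$ for $|\zeta|<1$, and consider the analytic function
$$E_n(\zeta):=\cF^n_{V-y/2+z}(W_0)-W(V-y/2+z).$$
Its norm is at most $4/y$. For $|\zeta|\le1/3$ the element $V-y/2+z$ has real part at least $1/2$ and norm at most $b+3$. There we therefore have $\|E_n\|\le Cq^n\le(C/y)q^n$, with $C\ge4$ and $q<1$ depending only on $\eta$, $W_0$ and $b$. The point $z=y/2$ corresponds to $\zeta=(2-y)/(2+y)\in[1/3,e^{-y}]$. At this point Hadamard's three circles theorem gives $\|E_n\|\le(C/y)\,q^{ny/\log3}$.
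\end{proof}

For the exact rate we need to know how a dilation of the ball acts on $\kappa$.

\begin{lem}\label{lem:dilate}
For $Z,Z'\in\cB$ and $0<\vartheta<1$,
$$\kappa(\vartheta Z,\vartheta Z')\le\vartheta\,\kappa(Z,Z'),\qquad\|Z-Z'\|\le2\kappa(Z,Z').$$
\end{lem}

\begin{proof}
Write $Z=\cC(W)$, $Z'=\cC(U)$ and $\kappa=\kappa(Z,Z')$. Then $Z-Z'=2(U+1)^{-1}(W-U)(W+1)^{-1}$ and $1-Z'Z'^*=4(U+1)^{-1}(\Re U)(U^*+1)^{-1}$. In a faithful representation of $\cA$, Lemma \ref{lem:pick}(1) therefore reads
\begin{equation}\label{eq:ball}
\frac{2\kappa}{1-\kappa^2}=\sinh\frac{d(Z,Z')}2=\sup_{u,v\ne0}\frac{|\langle(Z-Z')u,v\rangle|}{\sqrt{(\|u\|^2-\|Zu\|^2)(\|v\|^2-\|Z'^*v\|^2)}}.
\end{equation}
Normalize $u,v$ so that $\|u\|=\cosh s$, $\|Zu\|=\sinh s$, $\|v\|=\cosh s'$ and $\|Z'^*v\|=\sinh s'$. Write $|\langle(Z-Z')u,v\rangle|=\sinh2p$. Then $\tanh p\le\kappa$ by \eqref{eq:ball}, and $2p\le s+s'$ by Cauchy--Schwarz. For $0\le\vartheta<1$ the function
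$$\phi(s):=\cosh^2s-\vartheta^2\sinh^2s=\tfrac12(1+\vartheta^2)+\tfrac12(1-\vartheta^2)\cosh2s$$
is log-convex and increasing on $[0,\infty)$. Hence
$$\frac{\sinh2p}{\sqrt{\phi(s)\phi(s')}}\le\frac{\sinh2p}{\phi(p)}=\frac{2\tanh p}{1-\vartheta^2\tanh^2p}\le\frac{2\kappa}{1-\vartheta^2\kappa^2}.$$
For $\vartheta=0$ this is the second claim. For $\vartheta>0$, multiply by $\vartheta$ and apply \eqref{eq:ball} to $\vartheta Z$ and $\vartheta Z'$.
\end{proof}

Replacing $V$, $\eta$, $W$ by $V/\sigma$, $\sigma^{-1}\eta(\cdot/\sigma)$, $\sigma W$, we assume from now on that $\sigma=1$.

\begin{prop}\label{prop:step}
Assume \eqref{eq:var}. Let $\alpha,\beta>0$ and $A\in\cAb$, and put
$$p:=\sqrt{1+\frac1{\alpha\beta}},\qquad\vartheta:=\frac{p-1}{p+1}=e^{-2\arsinh\sqrt{\alpha\beta}}.$$
Then $\Phi(U):=A+\alpha+h(U+\beta)$ satisfies $\kappa(\Phi(U),\Phi(U'))\le\vartheta\,\kappa(U,U')$ on $\cA_+$.
\end{prop}

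\begin{proof}
For $s,t>0$ we have $\delta(s,t)=|s-t|/\sqrt{st}$. So Lemma \ref{lem:pick}(2) and \eqref{eq:var} give $\|\eta(s)-\eta(t)\|\le|s-t|$. Thus $\eta(t)$ has a limit as $t\downarrow0$, and the real part of this limit is zero. Absorbing it into $A$, we may assume that $\eta(t)\to0$.

Let $W=(U+\beta)^{-1}$ and $E=\eta(W)$. By Lemma \ref{lem:pick}(2),
$$(E-\eta(t))^*(E-\eta(t))\le t\,\delta(t,W)^2\,\Re E.$$
As $t\downarrow0$, the factor $t\,\delta(t,W)^2$ tends to $\|W(\Re W)^{-1}W^*\|$. By \eqref{eq:inv} this equals $\|(\Re U+\beta)^{-1}\|\le1/\beta$. So $E^*E\le\beta^{-1}\Re E$. For $X:=(\alpha+E)/(\alpha p)$ this says
$$X^*X-(p+p^{-1})\Re X+1\le0,$$
which is equivalent to $(X-1)^*(X-1)\le\vartheta^2(X+1)^*(X+1)$, that is, to $\|\cC(X)\|\le\vartheta$.

Hence, for $\vartheta<\vartheta'<1$, the map $U\mapsto\cC(X)$ is $\vartheta'$ times an analytic map from $\cA_+$ to $\cB$. By Lemma \ref{lem:dilate} it multiplies $\kappa$ by at most $\vartheta'$. The map $X\mapsto A+\alpha pX=\Phi(U)$ does not increase $\kappa$. Let $\vartheta'\downarrow\vartheta$.
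\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Since $\tau_n$ is continuous in $y$, we may assume that $V-y\in\cA_+$. The idea is to share each translation by $y$ between two consecutive steps. Choose positive numbers $\alpha_k,\beta_k$ with
\begin{equation}\label{eq:split}
\beta_1=\alpha_n=y,\qquad\alpha_k+\beta_{k+1}=y\quad(1\le k<n).
\end{equation}
Put $\Phi_k(U)=(V-y)+\alpha_k+h(U+\beta_k)$, and let $p_k,\vartheta_k$ be as in Proposition \ref{prop:step}. Then $f_V^n(y+U)=\Phi_n\circ\dots\circ\Phi_1(U)$, and so
\begin{equation}\label{eq:prod}
\kappa\bigl(f_V^n(y+U),f_V^n(y+U')\bigr)\le e^{-2J}\kappa(U,U'),\qquad J:=\sum_{k=1}^n\arsinh\sqrt{\alpha_k\beta_k}.
\end{equation}
We claim that the best choice gives $e^{-2J}=\tau_n$.

Maximize $J$ over the nonnegative solutions of \eqref{eq:split}. Suppose that $\alpha_k\beta_k=0$ at a maximum. Raise each vanishing one of $\alpha_k,\beta_k$ to $\ee$, and lower its partner in \eqref{eq:split} from $y$ to $y-\ee$. The $k$-th term of $J$ gains at least $\arsinh\ee$. At most two other terms change, and each loses at most $\ee/(2\sqrt{1+y^2})+o(\ee)$. This contradicts maximality. So all $\alpha_k,\beta_k$ are positive at a maximum. Since $\partial J/\partial\alpha_k=1/(2\alpha_kp_k)$ and $\partial J/\partial\beta_k=1/(2\beta_kp_k)$, we have there
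\begin{equation}\label{eq:align}
\alpha_kp_k=\beta_{k+1}p_{k+1}\qquad(1\le k<n).
\end{equation}
Now consider the scalar maps $\phi_k(u)=\alpha_k+1/(u+\beta_k)$. They satisfy
$$\cC\Bigl(\frac{\phi_k(u)}{\alpha_kp_k}\Bigr)=-\vartheta_k\,\cC\Bigl(\frac u{\beta_kp_k}\Bigr),$$
as one checks at $u=0$, $\beta_kp_k$ and $\infty$. The composition $\phi_n\circ\dots\circ\phi_1$ sends $0$ to $1/w_{n+1}$ and $\infty$ to $1/w_n$. By \eqref{eq:align}, the images of these two numbers under $\cC(\cdot/(\alpha_np_n))$ are $\pm\vartheta_1\cdots\vartheta_n$. As $\kappa(r,-r)=|r|$ in the unit disc, we get $e^{-2J}=\kappa(1/w_n,1/w_{n+1})=\tau_n$.

The choice $\alpha_k=y/2$ for $k<n$ shows that $\max J\ge n\arsinh(y/2)$. On the other hand $\sum_k\sqrt{\alpha_k\beta_k}\le(n+1)y/2$, so $J\le(n+1)\arsinh(y/2)$ by concavity. Thus $\theta^{n+1}\le\tau_n\le\theta^n$.

The map $f_V-y$ is an analytic self-map of $\cA_+$. Inserting $U=f_V(W_0^{-1})-y$ and $U'=f_V(W_0'^{-1})-y$ into \eqref{eq:prod} therefore proves \eqref{eq:kappa}. Next, the identity $(y+X)^{-1}=(1-\cC(X/y))/(2y)$ and Lemma \ref{lem:dilate} give
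$$\|(y+X)^{-1}-(y+X')^{-1}\|\le\kappa(X,X')/y\qquad(X,X'\in\cA_+).$$
Apply this with $X=(f_V-y)(f_V^n(y+U))$, and with $X'$ defined in the same way from $U'=W(V)^{-1}-y$. We obtain
$$\|\cF_V^{n+1}((y+U)^{-1})-W(V)\|\le\tau_n/y\qquad(U\in\cA_+).$$
The choice $(y+U)^{-1}=\cF_V(W_0)$ gives \eqref{eq:norm}. For linear $\eta$, letting $U=t\to\infty$ gives the bound for $\cF_V^n(V^{-1})$.

It remains to prove sharpness. For \eqref{eq:kappa}, take $\cA=\CC$, $\eta(W)=W$ and $V=y$, and let $W_0\to0$, $W_0'\to\infty$ along the positive axis. For \eqref{eq:norm}, put $a_n:=y/\sqrt{w_nw_{n+1}}$, so that
\begin{equation}\label{eq:readout}
\Bigl|\frac1{y+a_nw_n}-\frac1{y+a_nw_{n+1}}\Bigr|=\frac{\tau_n}y.
\end{equation}
Since $w_n\ge y/(y^2+1)$, we have $w_nw_{n+1}=w_n/(y+w_n)\ge1/(y^2+2)$. Thus $a_n\le1$ for $y\le1/2$. On $\CC^{n+2}$ take
$$V=y,\qquad W_0=\ee^{-2},\qquad\eta(x)=(\ee x_1,x_1,\dots,x_n,a_nx_{n+1}).$$
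Let $\ee\to0$. For $k\le n+1$, the $k$-th coordinate of $W(V)$ tends to $w_k$, and that of $\cF_V^k(W_0)$ tends to $w_{k-1}$. So the last coordinates of $\cF_V^{n+2}(W_0)$ and $W(V)$ tend to the two fractions in \eqref{eq:readout}.
\end{proof}

\begin{rem}
For positive linear $\eta$ with $\|\eta\|\le1$, the lower bound on $\Re W(V)$ in \cite[Theorem 2.1]{HRS} is of order $y^3$. Theorem \ref{thm:solve} gives the order $y$, which is familiar in the completely positive case. Indeed, $d(V,V+1)\le\log(1+1/y)$, because $z\mapsto V-y+z$ is analytic. By \eqref{eq:inv}, $\Re W(V+1)\ge(y+1)/(\|V\|+2)^2$. Lemma \ref{lem:pick}(3) now yields $\Re W(V)\ge y/(\|V\|+2)^2$.
\end{rem}

\section{Numerical considerations}

\subsection{The gain from averaging}
Assume \eqref{eq:flat}, and let $V\in\cAb$. Since $\eta$ is linear, the elements $K_n:=V+\eta(W_n)\in\cA_+$ satisfy
\begin{equation}\label{eq:rec}
K_{n+1}=g_V(K_n),\qquad W_{n+1}=\tfrac12W_n+\tfrac12K_n^{-1},
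\end{equation}
where $g_V(K):=\tfrac12(K+V+\eta(K^{-1}))$. The following estimate shows that two steps of $g_V$ contract even if $\Re V=0$.

\begin{prop}\label{prop:gain}
Let $K_0\in\cA_+$, $K_j=g_V^j(K_0)$ and $\rho_j=\ff(\Re K_j^{-1})$. If $Y_0\preceq\Re K_0$, then
$$D(g_V^2)(K_0)Y_0\preceq\Re K_2-\tfrac34\Re V-\gamma,\qquad\gamma:=\frac{\min(\rho_0,\rho_1)^3}{20L^2}.$$
\end{prop}

\begin{proof}
Put $U_j=K_j^{-1}$, $R_j=\Re U_j$, $Y_j=D(g_V^j)(K_0)Y_0$ and $X_j=-U_jY_jU_j$. Then $X_j\preceq R_j$ by Lemma \ref{lem:pick}(2). With $X=\frac14X_0+\frac12X_1$ and $R=\frac14R_0+\frac12R_1$ we have
\begin{equation}\label{eq:two}
Y_2=\tfrac14Y_0+\eta(X),\qquad\Re K_2=\tfrac14\Re K_0+\tfrac34\Re V+\eta(R).
\end{equation}
After multiplying $Y_0$ by a number of modulus one, we may assume that $\ff(X)\ge0$. Put $e_j:=1-\Re\ff(X_j)/\rho_j\ge0$. We show that $e_0$ and $e_1$ cannot both be small.

Let $\psi$ be a state, and put $r=\psi(\eta(R_0))$ and $x=\psi(\eta(X_0))$. Then $|x|\le r\le L\rho_0$. Since $R_0-\Re X_0\ge0$, we also have $r-\Re x\le L\rho_0e_0$. So
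$$|r-x|^2\le2r(r-\Re x)\le2L^2\rho_0^2e_0.$$
The norm is at most twice the numerical radius, whence $\|\eta(R_0-X_0)\|\le L\rho_0\sqrt{8e_0}$. Put $P=\eta(R_0)\ge\rho_0$ and $T=P^{-1/2}\eta(X_0)P^{-1/2}$. Then $\|T-1\|\le L\sqrt{8e_0}$, and $\|T\|\le1$ by Lemma \ref{lem:pick}(2).

Write $\|A\|_2=\ff(A^*A)^{1/2}$, and put $A=P^{1/2}U_1$ and $B=P^{1/2}U_1^*$. The expression
$$Q(S,Y):=\ff\bigl(U_1SU_1^*+U_1^*SU_1+2\Re(U_1YU_1)\bigr)$$
is additive in $(S,Y)$, and it is nonnegative if $Y\preceq S$. We have $2\Re K_1=\Re K_0+\Re V+P$ and $2Y_1=Y_0+\eta(X_0)$. By \eqref{eq:inv} it follows that $\|A\|_2^2\le2\rho_1$ and
\begin{align*}
4\rho_1e_1=Q(2\Re K_1,2Y_1)&\ge Q(P,\eta(X_0))\\
&=\|A\|_2^2+\|B\|_2^2+2\Re\ff(B^*TA)\ge\|TA+B\|_2^2.
\end{align*}
On the other hand, $\|A+B\|_2^2=4\ff(R_1PR_1)\ge4\rho_0\rho_1^2$. Therefore
$$2\sqrt{\rho_0}\,\rho_1\le\|TA+B\|_2+\|T-1\|\,\|A\|_2\le2\sqrt{\rho_1}\,(\sqrt{e_1}+2L\sqrt{e_0}).$$
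This gives $\rho_0\rho_1\le5L^2(e_0+e_1)$, and so
$$\ff(R)-\ff(X)=\tfrac14\rho_0e_0+\tfrac12\rho_1e_1\ge\gamma.$$
Hence $\ff(X)I\preceq\ff(R)-\gamma$. The map $\eta'=\eta-\ff(\cdot)I$ is positive, so $\eta'(X)\preceq\eta'(R)$ by Lemma \ref{lem:pick}(2). Adding the two relations gives $\eta(X)\preceq\eta(R)-\gamma$, and \eqref{eq:two} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:avg}]
(1) Put $K=W^{-1}$. Then $\Re K\ge y+\rho$, so $\|W\|\le1/(y+\rho)$. By \eqref{eq:inv}, $\rho\ge\rho\,\ff(W^*W)$. For a state $\psi$, Cauchy--Schwarz gives $|\psi(\eta(W))|^2\le L^2\ff(W^*W)$. Thus
\begin{equation}\label{eq:apriori}
\ff(W^*W)\le1,\qquad\rho\le|\ff(W)|\le1,\qquad\|\eta(W)\|\le2L.
\end{equation}
Since $K_0-K=\eta(W_0)-\eta(W)$ and $\|\eta\|=\|\eta(I)\|\le L$, Lemma \ref{lem:pick}(1) yields
\begin{equation}\label{eq:start}
\delta(K_0,K)\le\frac{C_0}{\sqrt{y+\rho}},\qquad C_0:=\frac{L(\|W_0\|+2)}{\sqrt{\ff(\Re W_0)}}.
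\end{equation}
Put $\lambda:=(y+\rho^3)/(20L^3(y+\rho))\le1/20$. Then
$$\lambda\Re K\le\lambda\Re V+\lambda L\rho\le\tfrac1{10}\Re V+\frac{\rho^3}{20L^2}.$$
By Proposition \ref{prop:gain}, the derivative of $g_V^2$ at its fixed point $K$ has norm at most $q:=1-\lambda$ in the infinitesimal metric.

To make this estimate global, conjugate $g_V^2$ to a self-map $\tilde g$ of $\cB$, with $K$ corresponding to $0$. Let $\|Z\|=r\in(0,1)$, and let $\ell$ be a linear functional of norm one. The function $\zeta\mapsto\ell(\tilde g(\zeta Z/r))/\zeta$ is bounded by $1$ on the unit disc and by $q$ at $0$. By the Schwarz--Pick lemma, $r':=\|\tilde g(Z)\|\le r(r+q)/(1+qr)$. Therefore
$$\frac{r'}{1-r'}\le\frac{r+q}{1+r}\cdot\frac r{1-r}\le\Bigl(1-\frac\lambda2\Bigr)\frac r{1-r}.$$
Now $2r/(1-r)=e^{d(0,Z)}-1$, and always $e^d-1\le1+\delta^2$. With \eqref{eq:start} and Lemma \ref{lem:pick}(3) we get
$$\|K_n^{-1}-W\|\le\frac1{y+\rho}\Bigl(1+\frac{C_0^2}{y+\rho}\Bigr)\Bigl(1-\frac\lambda2\Bigr)^{\lfloor n/2\rfloor}\le\frac{C_1e^{-\lambda n/4}}{(y+\rho)^2}.$$
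Since $e^{-\lambda/4}\ge3/4$, the recursion \eqref{eq:rec} gives the same bound for $\|W_n-W\|$, with a larger constant. Finally, $y^{2/3}(y+\rho)\le2(y+\rho^3)$ by Young's inequality. The optimality of $2/3$ is shown in Section \ref{sec:examples}.

(2) Let $\rho_n=\ff(\Re K_n^{-1})$. For $0<y\le1$ let $\rho(y)=\ff(\Re W(V+y))$ and $K_n(y)=g_{V+y}^n(K_0+y)$. Neither $g_{V+y}$ nor inversion increases $d$, so \eqref{eq:start} gives
$$\delta\bigl(K_n(y)^{-1},W(V+y)\bigr)\le C_0/\sqrt{\rho(y)}.$$
Let $\Lambda$ be either $\eta$ or $\ff(\cdot)I$. Apply Lemma \ref{lem:pick}(2) to $\Lambda$, and use $\Re\Lambda(W(V+y))\le L\rho(y)$. The factor $\rho(y)$ cancels. Since $K_n(y)\to K_n$ for fixed $n$, we obtain
\begin{equation}\label{eq:wolff}
\limsup_{y\downarrow0}\|\Lambda(K_n^{-1})-\Lambda(W(V+y))\|\le LC_0\sqrt{\rho_n}.
\end{equation}

Suppose first that $\rho_n\to0$. By \eqref{eq:wolff}, $\Lambda(W(V+y))$ is Cauchy as $y\downarrow0$, and $\Lambda(K_n^{-1})$ has the same limit. So does $\Lambda(W_n)$, by \eqref{eq:rec}. For $\Lambda=\ff(\cdot)I$ this is the first claim. For $\Lambda=\eta$ it shows that $K_n$ and $W(V+y)^{-1}$ have a common limit $K_*$. If $W(V+y)$ stays bounded, then $K_*$ is invertible, and $W(V+y)$, $K_n^{-1}$ and $W_n$ all tend to $K_*^{-1}$.

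Suppose now that $\rho_n\not\to0$. By \eqref{eq:apriori} and \eqref{eq:wolff} we have $\rho_n\le1+LC_0\sqrt{\rho_n}$, so $\rho_n$ is bounded. Then $\eta(K_n^{-1})$ is bounded by the same two estimates, and hence so is $K_n$. Since $\Re K_{n+1}\ge\rho_n/2$, the sequence $K_n$ has a $d$-bounded subsequence.

The steps $s_n=d(K_n,K_{n+1})$ do not increase. On the $(s_0+3)$-neighborhood of the subsequence, the number $\gamma$ in Proposition \ref{prop:gain} is bounded below and $\Re g_V^2$ is bounded above. So the derivative of $g_V^2$ has norm at most some $q<1$ there. Integrating along shortest curves gives $s_{n+2}\le qs_n$ along the subsequence, and hence $s_n\to0$. Choose $n$ in the subsequence with $2s_n\le1-q$. Then $g_V^2$ maps the closed $d$-ball of radius $1$ about $K_n$ into itself and is a $q$-contraction on it. So $K_{n+2j}$ converges to some $K\in\cA_+$, and $g_V(K)=K$ because the steps tend to $0$.

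Thus $W=K^{-1}$ solves \eqref{eq:main}, and $W_n\to W$ by (1) with $y=0$. The map $1-Df_V(K)=2(1-Dg_V(K))$ is invertible, since $Dg_V(K)$ has spectral radius less than $1$. The implicit function theorem and the uniqueness in Theorem \ref{thm:solve} give $W(V+y)\to W$.

The last assertion of (2) follows from the first inequality in \eqref{eq:apriori}.

(3) Write $W_z=W(V+z)$ and $A_zX=-W_z\eta(X)W_z$. The map $A_z$ is the derivative of $\cF_{V+z}$ at $W_z$. By \eqref{eq:kappa} it has spectral radius less than $1$ for $\Re z>0$. Hence the polynomial system $(V+z+\eta(W))W=I$ has at $W_z$ the invertible Jacobian $X\mapsto W_z^{-1}(X-A_zX)$. Elements of a field extension which solve a square polynomial system with nonzero Jacobian are algebraic \cite[Chapter VIII, \S5]{Lang}. So the entries of $W_z$ are algebraic functions of $z$, and $\det(1-A_z)$ is a nonzero algebraic function. Consequently there is a finite set $\Sigma\subset i\RR$ such that, at all other points of $i\RR$, the function $W_z$ continues analytically and both $1-A_z$ and $V+z$ are invertible.

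Fix $z_0\notin\Sigma$ with $\Re z_0\ge0$, and regard $\cA$ as an algebra of matrices. Suppose that $(V+z_0+\eta(W))u=0$ for some $W\in\cA_+$ and some vector $u$. Taking real parts gives $\eta(I)u=0$. By positivity, $\eta(X)u=0$ for all $X$, so $(V+z_0)u=0$ and $u=0$. Thus $\cF_{V+z_0}$ maps $\cA_+$ to $\cAb$, and $\cG_{V+z_0}$ is an analytic self-map of $\cA_+$.

The spectrum of $A_{z_0}$ lies in the closed unit disc and omits $1$. So $\frac12(1+A_{z_0})$ has spectral radius less than $1$. In a suitable norm there is therefore an open ball $N\subset\cA$ about $W_{z_0}$ which every $\cG_{V+z}$, for $z$ near $z_0$, maps into itself as a uniform strict contraction with fixed point $W_z$. The open set $N\cap\cA_+$ is not empty, because $W_{z_0}\in\cAb$. Vitali's theorem, applied to the bounded maps $\cC\circ\cG_{V+z_0}^n$, now gives $\cG^n_{V+z_0}\to W_{z_0}$ on all of $\cA_+$. So $\cG^m_{V+z}(W_0)\in N$ for some $m$, first for $z=z_0$ and then by continuity for all nearby $z$. This gives a uniform geometric rate near $z_0$, and compactness finishes the proof.
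\end{proof}

\subsection{Examples}\label{sec:examples}
Take $\cA=\CC$ and $\eta(W)=W$, which is flat with $L=1$. At $V=y$ the plain iteration has multiplier $-\theta$ at its fixed point, and at $V=0$ it is the involution $W\mapsto1/W$. So parts (1) and (2) of Theorem \ref{thm:avg} fail without averaging.

In the same example, let $0<y<1$ and $W=re^{i\psi}$, where $\cos\psi=y^{1/3}$ and $r^{-1}-r=y^{2/3}$. Then $W$ is the solution for $V=W^{-1}-W$, and $\Re V=y$. The multiplier of the averaged iteration satisfies
$$|\cG_V'(W)|=\tfrac12|1-W^2|=\tfrac r2|V|\ge r|\sin\psi|\ge(1-y^{2/3})^{3/2}.$$
Hence $y^{2/3}$ cannot be replaced by a quantity of larger order.

Finally, take $\cA=\CC^2$ and $\eta(x_1,x_2)=(x_2,x_1)$, which is essentially the example in \cite[Section 4.1]{HRS}. At $V=y$ the derivative of $\cG_V$ at the solution has the eigenvalue $(1+\theta)/2\ge1-y/2$. At $V=0$ every point $(t,1/t)$ with $t>0$ is fixed, whereas $W(y)\to(1,1)$. So flatness cannot be omitted, and here $0\in\Sigma$.

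\subsection{A lower bound for all methods}
We use the following consequence of Lyapunov's convexity theorem \cite[Theorem 5.5]{Rud}. Given finitely many bounded functions and a set $S\subset[0,1]$ of positive measure, there is a subset of $S$, of any prescribed smaller positive measure, on which each of the functions has the same mean as on $S$.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We construct two kernels which give the same answers to the $n$ questions of the method, while their solutions are almost $\tau_{n+1}/y$ apart. Let $\ee>0$ be small, and let $a=a_{n+1}\le1$ be as in \eqref{eq:readout}. Constants in $O(\cdot)$ depend only on $n$.

\emph{The kernels.} Fix a set $B'\subset[0,1]$ of measure $\ee$, and let $S_{-1}$ be its complement. We shall choose a set $B\subset B'$ of measure $\ee^{n+4}$ and, for $0\le k\le n+1$, sets $E_k\subset S_{k-1}$ of measure $\ee^{k+1}$, where $S_k:=S_{k-1}\setminus E_k$. Put
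$$u=1_{S_0}+a1_{B'},\qquad v_k=1_{E_k}-\frac{|E_k|}{|S_{k-1}|}1_{S_{k-1}},\qquad v=1_B-\ee^{n+3}1_{B'}.$$
Write $f\odot g=f\otimes g+g\otimes f$. For $m\in\{n,n+1\}$ define the symmetric kernel
$$s_m=u\otimes u+\sum_{k=1}^{n+1}\bigl(\ee^{-k}v_k\odot v_{k-1}+v_k\otimes v_k\bigr)+a\ee^{-m-1}v\odot v_m.$$
Uniformly on $[0,1]^2$,
$$\ee^{-k}v_k\otimes v_{k-1}=1_{E_k}\otimes(\ee^{-k}1_{E_{k-1}}-1_{S_{k-2}})+O(\ee)\ge-1_{E_k}\otimes1_{S_{k-1}}-O(\ee).$$
Up to $O(\ee)$, the $k$-th summand is therefore at least
$$1_{E_k}\otimes1_{E_k}-1_{E_k}\odot1_{S_{k-1}}=1_{S_k}\otimes1_{S_k}-1_{S_{k-1}}\otimes1_{S_{k-1}},$$
and the whole sum is at least $-1_{S_0}\otimes1_{S_0}$. In the same way, the last term of $s_m$ is at least $-a1_{B'}\odot1_{S_0}-O(\ee)$. Both negative contributions are covered by $u\otimes u$. So $s_m+C\ee\ge0$ for some $C=C(n)$.

Consider functions $f$ which are constant on each of the cells $E_0,\dots,E_{n+1}$, $S:=S_{n+1}$, $B$ and $B'\setminus B$. On them the kernel $s_m+C\ee$ acts by a matrix which depends on the sets only through their measures. As $\ee\to0$, with the values of $f$ fixed, we have
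$$\int uf\to f(S),\qquad\ee^{-k-1}\int v_kf\to f(E_k)-f(S),\qquad\ee^{-m-1}\int vf\to0.$$
So this matrix converges to the one which sends $f$ to the function with values
$$0\text{ on }E_0,\quad f(E_{k-1})\text{ on }E_k\ (k\ge1),\quad f(S)\text{ on }S,\quad af(S)\text{ on }B'\setminus B,\quad af(E_m)\text{ on }B.$$
The norm of a positive operator is the norm of its value at $1$, and the limit matrix has norm $1$. Hence there are numbers $c_\ee\to1$, independent of $m$ and of the choice of the sets, such that the operator $\eta_m$ with kernel $c_\ee(s_m+C\ee)$ has norm at most $1$.

The solution $W^{(m)}$ for $\eta_m$ is constant on the cells, being the limit of the iterates of $1/y$. By Theorem \ref{thm:exact} these iterates converge uniformly in $\eta$, so the solution depends continuously on the matrix. For the limit matrix, the solution equals $w_{k+1}$ on $E_k$ and $1/(y+aw_{m+1})$ on $B$. By \eqref{eq:readout},
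\begin{equation}\label{eq:apart}
\liminf_{\ee\to0}\|W^{(n)}-W^{(n+1)}\|\ge\tau_{n+1}/y.
\end{equation}

\emph{The choice of the sets.} Take any $E_0$. When the method asks for $\eta(f_j)$, choose $E_j$ by Lyapunov's theorem so that $\int v_jf_i=0$ for all $i\le j$. After the last question, choose $E_{n+1}$ and $B$ so that $\int v_{n+1}f_i=\int vf_i=0$ for all $i\le n$.

With this rule, $f_j$ is annihilated by $v$ and by every $v_k$ with $k\ge j$, in particular by $v_m$. So $\eta_m(f_j)$ involves only $u,v_0,\dots,v_j$. It is therefore determined at the moment when it has to be reported, and it does not depend on $m$. The method thus gives the same output for $\eta_n$ and $\eta_{n+1}$. For one of them its error is at least $\frac12\|W^{(n)}-W^{(n+1)}\|$, and \eqref{eq:apart} completes the proof.
\end{proof}

\end{document}
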